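\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Ladder complexes and rational cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
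We compare the rational and integral cohomological dimensions of groups with finite classifying spaces. Examples of Bestvina and Mess show that the ratio of the two can be $2/3$. We show that it can be smaller. For each prime $p$, we construct a right-angled Coxeter group whose virtual cohomological dimension is $5$ over $\Z$ and $\F_p$, and is $3$ over $\Q$. The dimensions are read off from cohomology at infinity, which we control by retracting a ladder complex onto its rungs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A group $G$ has a cohomological dimension $\cd_R G$ over each commutative ring $R$, and $\cd_\Q G\leq \cd_\Z G$. Torsion makes these two numbers as different as possible, since a nontrivial finite group has dimensions $0$ and $\infty$. It is much harder to separate them when $G$ has \emph{type F}, meaning that $G$ has a finite classifying space.

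Bestvina and Mess (1991)~\cite{bm} found a group of type F with $\cd_\Q G=2$ and $\cd_\Z G=3$. It has finite index in a Coxeter group whose nerve is the projective plane. Bestvina (1993)~\cite{bestvina93} and Davis (1998)~\cite{davis98} gave formulas for the dimensions of all Coxeter groups. Dranishnikov (1997)~\cite{dran97} constructed an analogous example for each prime and deduced that $\cd_\Z$ is not additive on direct products of such groups. Dicks and Leary (1998)~\cite{dl} studied the dependence on coefficients further.

Direct products of these examples make the difference $\cd_\Z G-\cd_\Q G$ arbitrarily large, but they all satisfy
\begin{equation}\label{eq:ratio}
\cd_\Q G\geq \tfrac{2}{3}\cd_\Z G.
\end{equation}
To our knowledge, so does every group of type F whose dimensions have been computed. The problem is whether the constant $2/3$ can be beaten. For word hyperbolic groups, it appears in Kapovich's problem list~\cite{kapovich}.

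We settle the problem for groups of type F, and already for finite index subgroups of Coxeter groups.

\begin{maintheorem}
For each prime $p$, there is a group $G$ of type F such that
\[
\cd_\Z G=\cd_{\F_p}G=5 \qquad\text{and}\qquad \cd_\Q G=3.
\]
The group $G$ is the commutator subgroup of a finitely generated right-angled Coxeter group.
\end{maintheorem}

Our construction resembles one of Calcut and Haggerty (2013)~\cite{ch}. They join two \emph{stringers} by \emph{rungs} to form a ladder manifold. They compute its cohomology at infinity by retracting along the stringers onto a complex that records the rungs, while keeping track of the fundamental classes in the top dimension. Our ladder is a finite $3$-complex whose stringers are graphs and whose rungs are the segments of a join. The intact ladder carries a fundamental class mod $p$. Once every edge of both stringers has been cut, it retracts onto finitely many rungs. We build a group whose mod $p$ cohomology at infinity sees the intact ladder, while the corresponding rational calculation sees only cut ladders. The cup products of~\cite{ch} are not needed.

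Two ingredients come from earlier work. The passage from the ladder to the nerve of our Coxeter group is a variant of Osajda's thickening~\cite{osajda}; see also Constantinescu, Kahle, and Varbaro~\cite{ckv}. For $p=2$, the splitting of homology in Proposition~\ref{prop:homology} is the formula of Suciu and Trevisan~\cite{st} for real toric spaces. Choosing a linear code so that its words span well behaved subcomplexes is in the spirit of Jankiewicz, Norin, and Wise~\cite{jnw}. What is new is a choice of complex and code for which thickening raises the integral dimension and leaves the rational dimension unchanged.

Our groups contain $\Z^2$, so we do not settle the problem for word hyperbolic groups. We also do not know whether the ratio $\cd_\Q G/\cd_\Z G$ is bounded away from zero on nontrivial groups of type F.

The sections are arranged as follows.
Section~\ref{sec:notation} sets conventions and states a formula for the dimension of a Coxeter group.
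Section~\ref{sec:ladders} defines ladder complexes and retracts them onto their rungs.
Section~\ref{sec:thickening} defines coset thickening and computes its links and homology.
Section~\ref{sec:moore} chooses a code for ladders based on Moore spaces.
Section~\ref{sec:proof} contains the proof of the Main Theorem, and Section~\ref{sec:generalization} collects variations and consequences.
An appendix derives the dimension formula from Davis's computation of cohomology at infinity.

\section{Notation and Definitions}
\label{sec:notation}

All simplicial complexes are finite. A simplex is identified with its vertex set, and the empty set counts as a simplex. If $J$ is a set of vertices of $K$, then $K_J$ denotes the full subcomplex spanned by $J$. The link of a simplex $\sigma$ is $\Lk_K\sigma$, so $\Lk_K\emptyset=K$. Reduced (co)homology of the empty space is the coefficient ring, placed in dimension $-1$. A complex is \emph{flag} provided each set of pairwise adjacent vertices is a simplex. In a flag complex, every link is a full subcomplex.

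The letter $p$ denotes a prime, $k$ denotes a field, and $R$ denotes either $\Z$ or a field. The \emph{support} of a vector $x\in\F_p^S$ is the set $\supp x\subseteq S$ of its nonzero coordinates. The support of a set of vectors is the union of their supports.

The order complex of a poset $\cP$ is written $|\cP|$. We use Quillen's fiber lemma~\cite[Prop.~1.6]{quillen}: an order preserving map $f\colon\cP\to\cP'$ is a homotopy equivalence provided $|f^{-1}(\cP'_{\leq c})|$ is contractible for every $c\in\cP'$.

\begin{definition}[Right-Angled Coxeter Group]
Let $L$ be a flag complex. The group $W_L$ has one generator of order $2$ for each vertex of $L$, and two generators commute when the vertices are adjacent. Let $G_L$ denote the commutator subgroup of $W_L$.
\end{definition}

The group $G_L$ has finite index in $W_L$ and acts freely and cocompactly on the Davis complex $\Sigma_L$, which is a CAT(0) cube complex~\cite{davisbook}. Hence $G_L$ has type F. When $G_L$ is infinite, $\cd_R G_L$ exceeds by one the top dimension in which the reduced cohomology at infinity $\wt{H}^*_\infty(\Sigma_L;R)$ is nonzero. This leads to the following known formula (compare~\cite{bestvina93,dran97}). A proof is recalled in the appendix.

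\begin{proposition}\label{prop:formula}
For each flag complex $L$,
\[
\cd_R G_L=1+\max\{\,i \mid \wt{H}^i(\Lk_L\tau;R)\neq 0 \text{ for some simplex }\tau\in L\,\}.
\]
The empty simplex is included.
\end{proposition}

\section{Ladder Complexes}
\label{sec:ladders}

Fix a $3$-dimensional simplicial complex $M$ and an integer $N\geq 1$. Let $M'$ be the barycentric subdivision of $M$. The barycenter of an $i$-simplex of $M$ is said to have \emph{type} $i$.

\begin{definition}[Ladder Complex]\label{def:ladder}
The \emph{stringers} are the full subcomplex $X\subset M'$ on the vertices of types $0$ and $1$, and the full subcomplex $Y\subset M'$ on the vertices of types $2$ and $3$. Both are graphs, and their edges are called \emph{arcs}. The complex $M'$ is a subcomplex of the join $X*Y$. The segments of this join that run from $X$ to $Y$ and lie in $M'$ are the \emph{rungs}.

Subdivide every arc by inserting $N$ interior vertices, and call the resulting graphs $X_N$ and $Y_N$. Then $X_N*Y_N$ is a subdivision of $X*Y$. The \emph{ladder complex} $\mathbb{L}(M,N)$ is the induced subdivision of $M'$.
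\end{definition}

If $M$ is a closed $3$-manifold, then the stringers are the spines of the usual Heegaard splitting associated with the triangulation.

For the rest of this section, let $K:=\mathbb{L}(M,N)$. The \emph{carrier} $\bar\xi$ of a simplex $\xi$ of $X_N$ is the smallest simplex of $X$ containing it, and likewise for $Y_N$. Thus, for $\xi\in X_N$ and $\eta\in Y_N$,
\begin{equation}\label{eq:carrier}
\xi\cup\eta\in K \quad\Longleftrightarrow\quad \bar\xi\cup\bar\eta\in M'.
\end{equation}

\begin{lemma}\label{lem:ladder_flag}
The complex $K$ is flag.
\end{lemma}

\begin{proof}
The graphs $X_N$ and $Y_N$ have no triangles. So a set of pairwise adjacent vertices has the form $\xi\cup\eta$ with $\xi\in X_N$ and $\eta\in Y_N$. We may assume that both are nonempty. Since $N\geq1$, every edge of $X_N$ has an endpoint interior to an arc. Hence some vertex $x\in\xi$ has $\bar x=\bar\xi$. In the same way, some $y\in\eta$ has $\bar y=\bar\eta$. As $x$ and $y$ are adjacent, \eqref{eq:carrier} gives $\bar\xi\cup\bar\eta\in M'$, and then $\xi\cup\eta\in K$.
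\end{proof}

Call a set $J$ of vertices of $K$ \emph{cut} provided every arc has an interior vertex that does not belong to $J$.

\begin{proposition}\label{prop:rungs}
If $J$ is cut, then $K_J$ deformation retracts onto a finite union of points and rungs. In particular, $\wt{H}_i(K_J;R)=0$ for $i\geq2$.
\end{proposition}

\begin{proof}
Let $X_J$ and $Y_J$ be the full subgraphs of $X_N$ and $Y_N$ on their vertices in $J$. As subspaces of $X*Y$,
\[
K_J=M'\cap(X_J*Y_J).
\]
No arc lies entirely in $X_J$. So each component of $X_J$ is either a path, possibly a single point, in the interior of one arc, or a union of initial segments of the arcs at one vertex $v$ of $X$. Contract each component of the first kind to one of its points, and each component of the second kind radially to $v$. This gives a strong deformation retraction $r_t$ of $X_J$ onto a finite set $X_0$. A point of a closed simplex of $X$ remains in that simplex throughout. Define $r'_t$ and $Y_0$ in the same way for $Y_J$.

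The join $r_t*r'_t$ is a strong deformation retraction of $X_J*Y_J$ onto $X_0*Y_0$. A point of a closed simplex of $M'$ remains in that simplex throughout. Therefore $r_t*r'_t$ restricts to a strong deformation retraction of $K_J$ onto $M'\cap(X_0*Y_0)$. This space is a finite union of points and rungs, hence a graph.
\end{proof}

\section{Coset Thickening}
\label{sec:thickening}

We now describe an operation that takes a flag complex and a linear code and returns a new flag complex. In this section, $K$ is any flag complex of dimension $n-1\geq1$, with vertex set $S$. Put $V:=\F_p^S$. For $\sigma\in K$, let $V_\sigma$ be the subspace of vectors supported in $\sigma$.

\begin{definition}[Coset Thickening]\label{def:thickening}
A subspace $\Delta\leq V$ is \emph{admissible} provided each nonzero vector of $\Delta$ has more than $3n$ nonzero coordinates. Given such a $\Delta$, let $A:=V/\Delta$, and let $A_\sigma$ be the image of $V_\sigma$ in $A$. A \emph{cell} is a coset $a+A_\sigma$ with $a\in A$ and $\sigma\in K$. The \emph{coset thickening} $\Th(K,\Delta)$ is the simplicial complex with vertex set $A$ whose simplices are the subsets of cells.
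\end{definition}

Fix an admissible $\Delta$ and let $L:=\Th(K,\Delta)$. The group $A$ acts on $L$ by translation. Let $E:=\bigcup_{\sigma\in K}V_\sigma$, and note that $0\in E=-E$. A vector of $E$ has at most $n$ nonzero coordinates. So admissibility gives
\begin{equation}\label{eq:three}
x,y,z\in E \ \text{ and }\ x+y+z\in\Delta \quad\Longrightarrow\quad x+y+z=0.
\end{equation}
In particular, $E$ injects into $A$, and we identify it with its image. It follows that $A_\sigma\cap A_\rho=A_{\sigma\cap\rho}$, and that $A_\sigma\subseteq A_\rho$ only if $\sigma\subseteq\rho$. Thus a cell determines its simplex $\sigma$, and a nonempty intersection of cells is a cell. It also follows that, for a subset $\tau\subseteq A$ containing $0$,
\begin{equation}\label{eq:star}
\tau\in L \quad\Longleftrightarrow\quad \tau\subseteq E \ \text{ and }\ \supp\tau\in K.
\end{equation}

\begin{lemma}\label{lem:thick_flag}
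The complex $L$ is flag.
\end{lemma}

\begin{proof}
Let $\tau$ be a nonempty set of pairwise adjacent vertices. After a translation, $0\in\tau$, and so $\tau\subseteq E$. Let $x,y\in\tau$. Their difference is congruent modulo $\Delta$ to a vector of $E$. By~\eqref{eq:three}, the vector $x-y\in V$ itself lies in $E$.

Let $s\in\supp x$ and $t\in\supp y$ be distinct. If $s\in\supp y$ or $t\in\supp x$, then $s$ and $t$ are adjacent in $K$. Otherwise, both belong to $\supp(x-y)$, and again they are adjacent. As $K$ is flag, $\supp\tau\in K$. Now apply~\eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:links}
The link of each nonempty simplex of $L$ is either contractible or homotopy equivalent to $\Lk_K\sigma$ for some $\sigma\in K$. Every $\sigma\in K$ occurs in this way.
\end{lemma}

\begin{proof}
Let $\tau\in L$ be nonempty. Translate so that $0\in\tau$, and put $\sigma:=\supp\tau$. By~\eqref{eq:star}, the simplices of $\Lk_L\tau$ are the sets $\mu\subseteq E-\tau$ with $\sigma\cup\supp\mu\in K$. If $\tau\neq V_\sigma$, then this link is a cone, with apex any vector of $V_\sigma-\tau$.

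Suppose that $\tau=V_\sigma$, which is a simplex of $L$ for every $\sigma\in K$. Then $f(\mu):=\supp\mu-\sigma$ is an order preserving map from the nonempty simplices of $\Lk_L\tau$ to the nonempty simplices of $\Lk_K\sigma$. The simplices $\mu$ with $f(\mu)\subseteq\rho$ are the faces of the single nonempty simplex $V_{\sigma\cup\rho}-V_\sigma$. By the fiber lemma, $f$ is a homotopy equivalence.
\end{proof}

It remains to study $L$ itself. Let $\cP$ be the poset of cells, ordered by inclusion. An $i$-simplex of $|\cP|$ has the form
\begin{equation}\label{eq:chain}
[\,a+A_{\sigma_0},\,a+A_{\sigma_1},\dots,\,a+A_{\sigma_i}\,],\qquad \sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_i.
\end{equation}
Such simplices correspond bijectively to pairs consisting of a chain in $K$ and a coset in $A/A_{\sigma_0}$. In particular, $|\cP|$ has dimension $n$.

\begin{lemma}\label{lem:poset}
The complex $L$ is homotopy equivalent to $|\cP|$.
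\end{lemma}

\begin{proof}
Send each nonempty simplex of $L$ to the smallest cell containing it. The simplices sent into $\cP_{\leq c}$ are the nonempty faces of the simplex $c$. The fiber lemma applies.
\end{proof}

Let $\Delta^\perp\leq V$ be the orthogonal complement of $\Delta$ for the standard dot product.

\begin{proposition}\label{prop:homology}
If $\chr k\neq p$, then for each $i\geq0$,
\[
H_i(L;k)\cong\bigoplus_{y\in\Delta^\perp}\wt{H}_{i-1}(K_{\supp y};k).
\]
\end{proposition}

\begin{proof}
Extending the field does not change dimensions, so assume that $k$ contains a primitive $p$th root of unity $\omega$. The characters of $A$ are the maps $\chi_y(x)=\omega^{x\cdot y}$ with $y\in\Delta^\perp$. Let $k_y$ be the corresponding one-dimensional $kA$-module. Since $kA$ is the direct sum of the $k_y$, the chain complex $C:=C_*(|\cP|;k)$ is the direct sum of the complexes $C\otimes_{kA}k_y$.

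Fix $y$ and put $J:=\supp y$. By~\eqref{eq:chain}, the module $C_i$ has one summand $k[A/A_{\sigma_0}]$ for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_i$. The character $\chi_y$ is trivial on $A_{\sigma_0}$ if and only if $\sigma_0\cap J=\emptyset$. Hence
\[
k[A/A_{\sigma_0}]\otimes_{kA}k_y\cong
\begin{cases}
k &\text{if $\sigma_0\cap J=\emptyset$,}\\
0 &\text{otherwise.}
\end{cases}
\]

Let $\cK$ be the poset of all simplices of $K$, including $\emptyset$, and let $\cK^J$ be the subposet of simplices that meet $J$. The embedding $\sigma\mapsto A_\sigma$ of $\cK$ in $\cP$ induces a chain map
\[
C_*(|\cK|;k)\longrightarrow C\otimes_{kA}k_y.
\]
By the preceding paragraph, this map is surjective and its kernel is $C_*(|\cK^J|;k)$. The space $|\cK|$ is a cone. The order preserving map $\sigma\mapsto\sigma\cap J$ deformation retracts $|\cK^J|$ onto the barycentric subdivision of $K_J$. Therefore
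\[
H_i(C\otimes_{kA}k_y)\cong H_i(|\cK|,|\cK^J|;k)\cong\wt{H}_{i-1}(K_J;k).
\]
Sum over $y$ and use Lemma~\ref{lem:poset}.
\end{proof}

In characteristic $p$, a top class of $K$ survives for every admissible $\Delta$.

\begin{proposition}\label{prop:top}
If $H_{n-1}(K;\F_p)\neq0$, then $H_n(L;\F_p)\neq0$.
\end{proposition}

\begin{proof}
Let $z=\sum_c z_c\,c$ be a nonzero $(n-1)$-cycle mod $p$ in the barycentric subdivision of $K$. Here $c=[\sigma_1,\dots,\sigma_n]$ ranges over the chains in which $\sigma_j$ has $j$ vertices. Define an $n$-chain in $|\cP|$ by
\[
\zeta:=\sum_{a\in A}\sum_c z_c\,[\,\{a\},\,a+A_{\sigma_1},\dots,\,a+A_{\sigma_n}\,].
\]
Distinct pairs $(a,c)$ give distinct simplices, so $\zeta\neq0$.

For fixed $a$, the terms of $\partial\zeta$ that contain the vertex $\{a\}$ form, up to sign, the cone on a translate of $\partial z$. They therefore cancel. The remaining terms are
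\[
\sum_c z_c\sum_{a\in A}[\,a+A_{\sigma_1},\dots,\,a+A_{\sigma_n}\,].
\]
Each simplex in the inner sum occurs $|A_{\sigma_1}|=p$ times. Thus $\partial\zeta=0$. As $|\cP|$ has dimension $n$, the cycle $\zeta$ is not a boundary. Lemma~\ref{lem:poset} finishes the proof.
\end{proof}

\section{Examples: Moore Spaces}
\label{sec:moore}

Fix a prime $p$. Attach a disk to a circle by the $p$-fold covering map, and let $M_p$ be a triangulation of the suspension of the result. Then $M_p$ has dimension $3$, and
\begin{equation}\label{eq:moore}
H_3(M_p;k)\cong
\begin{cases}
k &\text{if $\chr k=p$,}\\
0 &\text{otherwise.}
\end{cases}
\end{equation}

By a theorem of Erd\H{o}s~\cite{erdos}, there are finite graphs whose girth and chromatic number are both as large as desired. Choose such a graph $\Theta$ with girth at least $13$ and chromatic number greater than $p$. For $p=2$, a cycle of length $13$ will do. Orient the edges of $\Theta$, let $N$ be their number, and define
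\[
K_p:=\mathbb{L}(M_p,N).
\]
By Lemma~\ref{lem:ladder_flag}, Section~\ref{sec:thickening} applies to $K_p$ with $n=4$.

Let $S$ be the vertex set of $K_p$. For each arc $\alpha$, choose a bijection between the $N$ interior vertices of $\alpha$ and the edges of $\Theta$. This identifies the vectors of $\F_p^S$ supported on the interior of $\alpha$ with the $1$-chains of $\Theta$ mod $p$. Let $\Delta_\alpha$ be the subspace corresponding to the $1$-cycles, and define
\[
\Delta_p:=\bigoplus_\alpha\Delta_\alpha\leq\F_p^S.
\]

\begin{proposition}\label{prop:code}
The subspace $\Delta_p$ is admissible, and the support of every vector in $\Delta_p^\perp$ is cut.
\end{proposition}

\begin{proof}
The support of a nonzero $1$-cycle of $\Theta$ is a subgraph with no vertex of valence one. It contains a circuit, and so has at least $13$ edges. Distinct arcs have disjoint interiors. Thus every nonzero vector of $\Delta_p$ has at least $13>3\cdot4$ nonzero coordinates.

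Let $y\in\Delta_p^\perp$ and let $\alpha$ be an arc. The restriction of $y$ to the interior of $\alpha$ is a $1$-cochain on $\Theta$ that vanishes on all cycles. So it is the coboundary of a function from the vertices of $\Theta$ to $\F_p$. Since $\Theta$ is not $p$-colorable, this function agrees on the two ends of some edge. Hence $y$ vanishes at the corresponding interior vertex of $\alpha$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

Define $L_p:=\Th(K_p,\Delta_p)$. This is a flag complex by Lemma~\ref{lem:thick_flag}. Let $G_p:=G_{L_p}$, a group of type F. The Main Theorem is contained in the following statement.

\begin{theorem}\label{thm:main}
We have $\cd_\Z G_p=5$, and for each field $k$,
\[
\cd_k G_p=
\begin{cases}
5 &\text{if $\chr k=p$,}\\
3 &\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:formula} three times.

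First, $L_p$ is homotopy equivalent to a $4$-complex by Lemma~\ref{lem:poset}. All other links in $L_p$ are homotopy equivalent to complexes of dimension at most $3$ by Lemma~\ref{lem:links}. So $\cd_\Z G_p\leq5$.

Next, suppose that $\chr k=p$. The complex $K_p$ is a subdivision of $M_p$. By~\eqref{eq:moore} and Proposition~\ref{prop:top}, $H^4(L_p;k)\neq0$. Thus
\[
5\leq\cd_k G_p\leq\cd_\Z G_p\leq5.
\]

Finally, suppose that $\chr k\neq p$. By Propositions~\ref{prop:code} and~\ref{prop:rungs}, the full subcomplex of $K_p$ on the support of any $y\in\Delta_p^\perp$ has no homology above dimension $1$. So Proposition~\ref{prop:homology} gives
\[
H_i(L_p;k)=0\qquad\text{for } i\geq3.
\]
By Lemma~\ref{lem:links}, every other link in $L_p$ is contractible, or homotopy equivalent to $K_p$, or homotopy equivalent to the link of a nonempty simplex of $K_p$. In the second case, there is no homology over $k$ above dimension $2$ by~\eqref{eq:moore}. In the third case, the link in $K_p$ has dimension at most $2$. Hence $\cd_k G_p\leq3$.

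The link in $K_p$ of the barycenter of a $3$-simplex of $M_p$ is a $2$-sphere. By Lemma~\ref{lem:links}, some link in $L_p$ has this homotopy type. Hence $\cd_k G_p=3$.
\end{proof}

\begin{remark}
The standard basis vectors of $\F_p^S$ span a full copy of $K_p$ in $L_p$, by~\eqref{eq:star} and Lemma~\ref{lem:thick_flag}. Take two arcs that lie in a common $3$-simplex of $M_p'$, one in each stringer. Their four endpoints span a square without diagonals in $K_p$. So $G_p$ contains $\Z^2$ and is not word hyperbolic.
\end{remark}

\section{Generalizations of the Main Examples}
\label{sec:generalization}

We record some variations and consequences of Theorem~\ref{thm:main}. We use the standard fact that, over a field, cohomological dimension is additive on direct products of groups of type F. It follows from~\eqref{eq:cd} below and the K\"unneth formula.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
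\item In the Main Theorem, $M_p$ may be replaced by any $3$-complex $M$ with $H_3(M;\F_p)\neq0$ and $H_3(M;\Q)=0$. The proof is unchanged. For $p=2$, any triangulated, closed, connected, nonorientable $3$-manifold may be used.

\item For all positive integers $q$ and $z$ with $q\leq z\leq 5q/3$, there is a group of type F with $\cd_\Q=q$ and $\cd_\Z=z$. Let $L$ be a flag triangulation of the projective plane and put $B:=G_L$. By Proposition~\ref{prop:formula}, $B$ has dimension $2$ over $\Q$ and dimension $3$ over $\F_2$ and $\Z$. Write $z-q=2a+b$ with $b\in\{0,1\}$. Then $q\geq3a+\frac32b$, so the integer $c:=q-3a-2b$ is nonnegative. The group
\[
(G_2)^a\times B^b\times\Z^c
\]
has dimension $q$ over $\Q$, dimension $z$ over $\F_2$, and dimension at most $z$ over $\Z$. The pairs with $z>3q/2$ violate~\eqref{eq:ratio}.

\item For distinct primes $p$ and $\ell$, we have $\cd_\Z(G_p\times G_\ell)=8$, although each factor has dimension $5$. Indeed, the largest dimension of the product over a prime field is $8$. For any group $G$ of type F, this maximum equals $m:=\cd_\Z G$. To see this, let $D:=H^m(G;\Z G)$, a nonzero finitely generated $\Z G$-module with $D\otimes k\cong H^m(G;kG)$. If $D\otimes\Q=0$, then a positive integer annihilates $D$, and so $D\otimes\F_r\neq0$ for some prime $r$.

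\item The Bestvina--Mess formula~\cite{bm,bestvina96} says that the visual boundary of $\Sigma_L$ has cohomological dimension $\cd_R G_L-1$ over $R$. So $G_p$ has a CAT(0) boundary of dimension $4$ and rational cohomological dimension $2$.

\item The Stanley--Reisner ring $k[L]$ of a flag complex is the quotient of a polynomial ring by the edge ideal of a graph. By Hochster's formula, its Castelnuovo--Mumford regularity is the largest $i$ such that $\wt{H}^{i-1}(L_J;k)\neq0$ for some $J$ (see~\cite{ckv}). The argument in the appendix shows that this number is $\cd_k G_L$. Thus $k[L_p]$ has regularity $5$ in characteristic $p$ and regularity $3$ in every other characteristic.
\end{enumerate}

\section{Appendix: Links and Cohomology at Infinity}
\label{sec:appendix}

We deduce Proposition~\ref{prop:formula} from two published results. First, each group $G$ of type F satisfies
\begin{equation}\label{eq:cd}
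\cd_R G=\max\{\,i\mid H^i(G;RG)\neq0\,\};
\end{equation}
see~\cite[Prop.~VIII.6.7]{brown}, whose proof also applies over a field. Second, let $L$ be a flag complex with vertex set $T$. For $w\in W_L$, let $J(w)$ be the set of $t\in T$ such that $wt$ has greater word length than $w$. Davis's theorem~\cite{davis98}, \cite[Thm.~8.5.1]{davisbook} gives
\begin{equation}\label{eq:davis}
H^i(G_L;RG_L)\cong H^i_c(\Sigma_L;R)\cong\bigoplus_{w\in W_L}\wt{H}^{i-1}(L_{J(w)};R).
\end{equation}
The case of a field follows from the integral case by universal coefficients. When $\Sigma_L$ is noncompact, the middle term is $\wt{H}^{i-1}_\infty(\Sigma_L;R)$. Note that $J(1)=T$.

The next lemma is standard.

\begin{lemma}\label{lem:full}
Let $m\geq0$. Suppose that $\wt{H}^i(\Lk_L\tau;R)=0$ for all $\tau\in L$ and all $i\geq m$. Then $\wt{H}^i(L_J;R)=0$ for all $J\subseteq T$ and all $i\geq m$.
\end{lemma}

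\begin{proof}
We prove the vanishing for every full subcomplex $Q$ of every link $\Lk_L\tau$. The proof is by induction on the number $d$ of vertices of the link that are missing from $Q$. The case $d=0$ is the hypothesis.

If $d>0$, restore one missing vertex $v$ to obtain a full subcomplex $Q'$ of $\Lk_L\tau$. Then $Q'$ is the union of $Q$ and the cone on $\Lk_{Q'}v$. The Mayer--Vietoris sequence contains
\[
\wt{H}^i(Q';R)\longrightarrow\wt{H}^i(Q;R)\longrightarrow\wt{H}^i(\Lk_{Q'}v;R).
\]
The complex $\Lk_{Q'}v$ is a full subcomplex of $\Lk_L(\tau\cup\{v\})$ with fewer than $d$ missing vertices. For $i\geq m$, both outer terms vanish by induction, and so does the middle term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $m$ be the right side of the asserted formula. By Lemma~\ref{lem:full} and~\eqref{eq:davis}, $H^i(G_L;RG_L)=0$ for $i>m$. So $\cd_R G_L\leq m$ by~\eqref{eq:cd}.

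Conversely, choose a link $Q$ with $\wt{H}^{m-1}(Q;R)\neq0$. It is a full subcomplex of $L$, so $G_Q$ is a subgroup of $G_L$. The summand $w=1$ of~\eqref{eq:davis}, applied to $Q$, shows that $\cd_R G_Q\geq m$. Hence $\cd_R G_L\geq m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bestvina93}
M.~Bestvina, \emph{The virtual cohomological dimension of Coxeter groups}, Geometric Group Theory, Vol.~1, London Math. Soc. Lecture Note Ser. 181, Cambridge Univ. Press, 1993, 19--23.

\bibitem{bestvina96}
M.~Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. \textbf{43} (1996), 123--139.

\bibitem{bm}
M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem{brown}
K.~S.~Brown, \emph{Cohomology of Groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem{ch}
J.~S.~Calcut and P.~V.~Haggerty, \emph{Connected sum at infinity and $4$-manifolds}, arXiv:1304.8097 (2013).

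\bibitem{ckv}
A.~Constantinescu, T.~Kahle, and M.~Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. \textbf{155} (2019), 1076--1097.

\bibitem{davis98}
M.~W.~Davis, \emph{The cohomology of a Coxeter group with group ring coefficients}, Duke Math. J. \textbf{91} (1998), 297--314.

\bibitem{davisbook}
M.~W.~Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.

\bibitem{dl}
W.~Dicks and I.~J.~Leary, \emph{On subgroups of Coxeter groups}, Geometry and Cohomology in Group Theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 124--160.

\bibitem{dran97}
A.~N.~Dranishnikov, \emph{On the virtual cohomological dimensions of Coxeter groups}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1885--1891.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

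\bibitem{jnw}
K.~Jankiewicz, S.~Norin, and D.~T.~Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 957--987.

\bibitem{kapovich}
M.~Kapovich, \emph{Problems on boundaries of groups and Kleinian groups}, problem list from the 2005 workshop at the American Institute of Mathematics.

\bibitem{osajda}
D.~Osajda, \emph{A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. \textbf{88} (2013), 353--367.

\bibitem{quillen}
D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{st}
A.~I.~Suciu and A.~Trevisan, \emph{Real toric varieties and abelian covers of generalized Davis--Januszkiewicz spaces}, preprint, 2012.

\end{thebibliography}

\end{document}
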